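# Ensemble inequivalence and negative specific heat in the $\phi^6$ mean-field Hamiltonian model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every coupling $D>0$, we determine where the canonical and microcanonical ensembles of the mean-field $\phi^6$ model disagree. Let $\delta$ be the quadratic coefficient of the effective potential. We prove that the canonical transition line is strictly monotone and carries exactly one tricritical point $\delta_{tr}(D)$, which decreases from $3/16$ to $3/20$ as $D$ grows. The ensembles are inequivalent if and only if $\delta_{tr}(D)<\delta<3/16$. At every coupling, the microcanonical specific heat takes negative values near the lower end of this interval, and the temperature jumps near its upper end. For large $D$ we obtain the whole microcanonical phase diagram. The window of negative specific heat then has asymptotic width $2.592\times10^{-5}D^{-4}$.

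## I. Introduction

When every particle interacts with all the others, the entropy need not be a concave function of the energy. The microcanonical ensemble then contains states that no heat bath can sustain [1]. The generic ways in which this happens have been classified [2], and Landau theory describes the neighborhood of a generic tricritical point [3,4]. These theories do not decide which scenario a given Hamiltonian follows. That requires the signs of certain derivatives, and control of the global minima of the free energy.

Such control is mostly available for models with an elementary one-particle partition function. The standard example is the Blume–Emery–Griffiths model [5], for which Ellis, Otto and Touchette [6] gave a rigorous canonical analysis and a partly numerical microcanonical one. The $\phi^4$ oscillator model has also been solved in both ensembles [7,8]. Its magnetization is concave in the field by the GHS inequality [9], so it has no tricritical point.

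Dauxois, Lepri and Ruffo [10] proposed the $\phi^6$ model as a polynomial Hamiltonian with a first-order transition. They located tricritical points numerically for four couplings. From the caloric curves at $D=1$ they inferred a narrow region of negative specific heat, which they were unable to resolve. The later work on sextic potentials known to us does not settle this question. It includes numerical bifurcation diagrams and tricritical points [11,12], and a study of negative susceptibility for a positive quartic term [13]. For multi-well potentials, Alecio [14] counted the self-consistent states rigorously at low and high temperature, and gave conditions for the critical threshold to increase with the coupling.

Here we prove the following, for all $D>0$.

1. The canonical transition line is strictly monotone and has a unique tricritical point. The latent heat is positive on the whole first-order part.
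2. The ensembles are inequivalent exactly for $\delta_{tr}(D)<\delta<3/16$.
3. In this interval the isolated system orders at a single energy. Near $\delta_{tr}$ it does so continuously, with negative specific heat. Near $3/16$ it does so with a temperature jump.

For large $D$ we also locate the microcanonical tricritical point and the end of the region of negative specific heat.

The main difficulty is the slope of the transition line. At the tricritical point this slope vanishes to leading order in $1/D$, so the nondegeneracy assumed in Landau theory cannot be taken for granted. We obtain its sign by comparing Gaussian weights of the level sets of the potential.

## II. The $\phi^6$ model in the canonical ensemble

The Hamiltonian of Ref. [10] is
$$
H=\sum_{i=1}^N\left[\frac{p_i^2}{2}+r\frac{q_i^2}{2}-\frac{q_i^4}{4}+\frac{q_i^6}{6}\right]-\frac{ND}{2}M^2,\qquad M=\frac1N\sum_{i=1}^N q_i , \tag{1}
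$$
with $D>0$. We write
$$
\delta=r-D,\qquad W(q)=\delta\frac{q^2}{2}-\frac{q^4}{4}+\frac{q^6}{6}.
$$
The minimum $w_{\min}$ of $W$ is negative for $\delta<3/16$ and zero otherwise.

### A. Equilibrium statistical mechanics

The one-particle Hamiltonian $h_m=p^2/2+W(q)+D(q-m)^2/2$ satisfies
$$
\sum_i h_m(q_i,p_i)=H+\frac{ND}{2}(M-m)^2 . \tag{2}
$$
Put $\beta=1/T$ and $t=T/D$, and let $\gamma_t$ be the centered Gaussian density of variance $t$. The free energy of $h_m$ is
$$
f(m,T)=-T\ln\frac{2\pi T}{\sqrt D}-T\ln Y(m),\qquad Y=e^{-\beta W}*\gamma_t . \tag{3}
$$
Integrating the Boltzmann factor of (2) over $m$ is the Hubbard–Stratonovich transformation. It shows that the free energy per particle tends to $f(T)=\min_m f(m,T)$, and that $M$ concentrates on the minimizers.

Let $\langle\cdot\rangle_m$ denote the Gibbs average for $h_m$. The Landau function is
$$
F(m)=f(m,T)-f(0,T)=\frac{Dm^2}{2}-T\ln\Big\langle\cosh\frac{mq}{t}\Big\rangle_0=\frac a2m^2+\frac b4m^4+\dots, \tag{4}
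$$
where
$$
a=D\Big(1-\frac{\langle q^2\rangle_0}{t}\Big),\qquad b=-\frac{D}{6t^3}\big(\langle q^4\rangle_0-3\langle q^2\rangle_0^2\big). \tag{5}
$$
As $m\to\infty$, $F/m^2\to D/2$, locally uniformly in the parameters.

In this section $(\beta,t,\delta)$ are the independent parameters. A temperature derivative at fixed $D$ is then
$$
\partial_T=-\beta^2\partial_\beta+D^{-1}\partial_t . \tag{6}
$$
The limit $\beta\to0$ at fixed $t$ is the limit $D\to\infty$. In it, $-T\ln Y\to W*\gamma_t$, so that $F$ tends to
$$
F^0=\frac{\delta-3t+15t^2}{2}\,m^2+\frac{10t-1}{4}\,m^4+\frac{m^6}{6}. \tag{7}
$$

We shall use Descartes' rule of signs for Laplace transforms [15] in the following form, familiar from the counting of modes in statistics [16].

> *Let $k\neq0$ be a bounded piecewise continuous function, or a finite sum of point masses, with $n$ changes of sign. Then $k*\gamma_t$ has at most $n$ real zeros, counted with multiplicity. Near $+\infty$ it has the last sign of $k$.*

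Apply this to $Y'=-\beta(W'e^{-\beta W})*\gamma_t$. The odd function $F'$ has at most five zeros and is positive near $+\infty$. On $m>0$ its sign pattern is therefore $(+)$, $(-,+)$ or $(+,-,+)$, with simple zeros in the last two cases. If $a=0$, at most one positive zero remains, and if $a=b=0$ there is none. This gives two properties.

**(A)** $F$ has at most one local minimum on $m>0$, and it is nondegenerate. Any critical point $m>0$ with $F(m)\le0$ is this minimum. The set $I=\{m>0:F(m)<0\}$ is an interval, possibly empty.

**(B)** If $a=0$ and $b\ge0$, then $F$ is strictly increasing on $m>0$.

The function $F/m^2$ is strictly increasing in $\delta$, also at $m=0$. Indeed, since $\cosh(mq/t)$ increases with $q^2$,
$$
\partial_\delta F=\tfrac12\big(\langle q^2\rangle_m-\langle q^2\rangle_0\big)>0\quad(m\ne0),\qquad 
\partial_\delta a=\frac{\mathrm{Var}_0(q^2)}{2t^2}>0 . \tag{8}
$$
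For very negative $\delta$ we have $a<0$. We show below that $F/m^2>0$ at $\delta=3/16$. Hence there are two thresholds $\delta_0\le\delta_c<3/16$, continuous in $(\beta,t)$, such that
$$
a<0\iff\delta<\delta_0,\qquad \min F<0\iff\delta<\delta_c .
$$
If $b\ge0$ at $\delta_0$, then $\delta_c=\delta_0$ by (B), and the transition is continuous. If $b<0$ at $\delta_0$, then $\delta_c>\delta_0$ and the transition is of first order. In that case, at $\delta_c$, we have $a>0$ and $F$ vanishes at exactly one $m_*>0$.

### B. Stability analysis: the sign of the latent heat

We now show that heating always favors the disordered phase on the transition line. The two terms of (6) are treated separately.

#### 1. Dependence on $t$

By (3), $\partial_tY=Y''/2$. At a point where $a=0$ this gives
$$
\partial_ta=3b . \tag{9}
$$

At a first-order point, consider the odd function
$$
J(y)=Y(y+m_*/2)-Y(y-m_*/2).
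$$
It is the convolution of $\gamma_t$ with a function that has the sign of $W(y-m_*/2)-W(y+m_*/2)$. This is a quintic, negative near $+\infty$. Now $J$ vanishes at $0$ and has double zeros at $\pm m_*/2$, which exhausts the five zeros allowed. The zero at $m_*/2$ is thus exactly double, and $J<0$ beyond it. So $Y''(m_*)-Y''(0)=J''(m_*/2)<0$, that is,
$$
\partial_tF(m_*)>0 . \tag{10}
$$

#### 2. Two Gaussian inequalities

Fix $m>0$, let $\xi$ have density $\gamma_t$, and for $x\ge0$ define
$$
G(x)=P(|m+\xi|>x)-P(|\xi|>x).
$$
Then $G=\chi*\gamma_t$ with $\chi=1_{(0,m)}-1_{(-m,0)}$, and
$$
G'(x)=2\gamma_t(x)-\gamma_t(x-m)-\gamma_t(x+m)=2\gamma_t(x)\Big[1-e^{-m^2/2t}\cosh\frac{mx}{t}\Big].
$$
Thus $G'$ is positive and decreasing on an interval $[0,x_0)$, and negative beyond $x_0$. Since $G(0)=G(\infty)=0$, we have $G>0$ on $(0,\infty)$. We claim that, for $0<x<y<z$,
$$
G(x)\le G(y)\ \Longrightarrow\ G'(x)>0\ \text{ and }\ G'(x)+G'(y)>0, \tag{11}
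$$
$$
G(x)+G(z)\le G(y)\ \Longrightarrow\ G'(x)+G'(z)>0 . \tag{12}
$$

In (11) the hypothesis forces $x<x_0$, and the claim is clear if $y\le x_0$. If $y>x_0$, move $x$ to the right inside $(0,x_0)$ until $G(x)=G(y)$. This only lowers $G'(x)$.

Put $c=(x+y)/2$. The odd function $\chi(c+u)-\chi(c-u)$ is $\le0$ for $0<u<c$ and $\ge0$ for $u>c$, and it is positive on $(c,c+m)$. Hence $G(c+u)-G(c-u)$ has at most three zeros and is positive near $+\infty$. Its zeros $0$ and $\pm(y-x)/2$ are therefore simple, and its slope at the last one is positive. This slope is $G'(x)+G'(y)$, which proves (11).

For (12), put $d=z-x$ and $R(u)=G'(u)+G'(u+d)$. This is the convolution of $\gamma_t$ with point masses of which only two are positive, so it has at most four zeros. It is even about $-d/2$, so at most two of them lie in $u>0$.

The Fourier transform of $G'$ is $2(1-\cos km)e^{-tk^2/2}\ge0$. Therefore $|G'(d)|<G'(0)$, and $R(0)>0$. As $R<0$ near $+\infty$, it has exactly one zero in $u>0$. If $R(x)\le0$, then $R<0$ on $(x,\infty)$, and
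$$
G(x)+G(z)>G(y)+G(y+d)>G(y).
$$
This contradicts the hypothesis and proves (12).

#### 3. Dependence on $\beta$

Decomposing $e^{-\beta W}$ into level sets gives
$$
Y(m)-Y(0)=\beta\int e^{-\beta w}\Lambda(w)\,dw,\qquad 
\Lambda(w)=P\big(W(m+\xi)<w\big)-P\big(W(\xi)<w\big). \tag{13}
$$
The function $\Lambda$ is continuous and independent of $\beta$, and it vanishes for $w\le w_{\min}$. We show that for $\delta\le3/16$ it changes sign at most once, from positive to negative.

Let $w_b$ be the value of $W$ at its local maxima, so that $w_b=0$ if $\delta\le0$. For $w>w_b$ the set $\{W<w\}$ is an interval $(-x,x)$, and $\Lambda=-G(x)<0$. For $w_{\min}<w<w_b$, write
$$
W(q)-w=\tfrac16(q^2-u_1)(q^2-u_2)(q^2-u_3),\qquad u_1<u_2<u_3 .
$$
Here $\sum u_i=3/2$ and $\sum_{i<j}u_iu_j=3\delta$, and $u_1$ has the sign of $w$. For positive $u_i$, put $x_i=\sqrt{u_i}$. As $w$ grows, $x_1$ and $x_3$ increase and $x_2$ decreases. Their speeds $\omega_i=1/|W'(x_i)|$ are in the proportion
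$$
\omega_1:\omega_2:\omega_3=\frac{u_3-u_2}{x_1}:\frac{u_3-u_1}{x_2}:\frac{u_2-u_1}{x_3},
$$
where the first entry is omitted if $w<0$. In particular $\omega_2>\omega_3$.

For $w_{\min}<w<0$ we have $\Lambda=G(x_2)-G(x_3)$. At a zero of $\Lambda$, inequality (11) gives
$$
-\Lambda'=(\omega_2-\omega_3)G'(x_2)+\omega_3\big[G'(x_2)+G'(x_3)\big]>0 . \tag{14}
$$

For $0<w<w_b$ we have $\Lambda=G(x_2)-G(x_1)-G(x_3)$. The quantity $\omega_1-\omega_2-\omega_3$ is a positive multiple of
$$
x_2x_3(u_3-u_2)-x_1x_3(u_3-u_1)-x_1x_2(u_2-u_1)=(x_2-x_1)(x_3+x_1)(x_3+x_2)(x_3-x_1-x_2).
$$
The sign of the last factor follows from Heron's identity:
$$
(x_3-x_1-x_2)(x_3+x_1+x_2)(x_3+x_1-x_2)(x_3-x_1+x_2)=\Big(\sum u_i\Big)^2-4\sum_{i<j}u_iu_j=12\Big(\frac3{16}-\delta\Big).
$$
So $\omega_1\ge\omega_2+\omega_3$ precisely when $\delta\le3/16$. Wherever $\Lambda\ge0$, both (11) and (12) apply, and
$$
-\Lambda'=(\omega_1-\omega_2-\omega_3)G'(x_1)+\omega_2\big[G'(x_1)+G'(x_2)\big]+\omega_3\big[G'(x_1)+G'(x_3)\big]>0 . \tag{15}
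$$

Suppose now that $\Lambda(w)>0$, and let $w_0$ be the last zero of $\Lambda$ below $w$. Inequality (15) excludes $w_0\ge0$, and (14) excludes $w_{\min}<w_0<0$. Hence $w_0=w_{\min}<0$. There is thus a level $w_*$ with
$$
(w_*-w)\Lambda(w)\ge0\quad\text{for all }w, \tag{16}
$$
and $\Lambda\le0$ everywhere if $\delta=3/16$.

Both conclusions pass to the limit $\Lambda_0=\lim_{m\to0}\Lambda/m^2=\frac12\int_{W<w}\gamma_t''\,dq$. This function represents $Y''(0)/2$ as in (13), and it is strictly negative for $w>w_b$.

At $\delta=3/16$ we obtain $Y(m)<Y(0)$ and $Y''(0)<0$, which is the positivity of $F/m^2$ used in Sec. II A.

For $\delta<3/16$, if $Y(m)=Y(0)$, then (13) and (16) give
$$
\partial_\beta\big[Y(m)-Y(0)\big]=\beta\int(w_*-w)e^{-\beta w}\Lambda(w)\,dw>0 .
$$
The same argument applies to $Y''(0)$ when it vanishes. Consequently
$$
\partial_\beta F(m_*)<0\ \text{ at first-order points},\qquad \partial_\beta a<0\ \text{ whenever } a=0 . \tag{17}
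$$
Combining (6), (9), (10) and (17), we arrive at the central inequalities
$$
\boxed{\ \partial_TF(m_*)>0\ \text{ at first-order points},\qquad \partial_Ta>0\ \text{ whenever } a=0,\ b\ge0.\ } \tag{18}
$$
The first says that the latent heat $T\,\partial_TF(m_*)$ is positive. The second includes the tricritical case $b=0$.

### C. The tricritical point

In the variable $y=q/\sqrt t$, the average $\langle\cdot\rangle_0$ has weight $e^{-\Phi}$, where
$$
\Phi=Ay^2-By^4+\tau y^6,\qquad A=\frac{\beta rt}{2},\quad B=\frac{\beta t^2}{4},\quad \tau=\frac{\beta t^3}{6}.
$$
By (5), the conditions $a=b=0$ become
$$
\langle y^2\rangle=1,\qquad\langle y^4\rangle=3 . \tag{19}
$$
For each $\tau>0$ they have exactly one solution $(A,B)\in\mathbb R^2$, analytic in $\tau$. Indeed, they are the stationarity conditions of the strictly convex function $\ln\int e^{-\Phi}dy+A-3B$. This function tends to infinity with $|A|+|B|$, because $(1,3)$ is interior to the convex hull of the curve $(y^2,y^4)$.

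Let $P_n=y^n-\sigma_ny^{n-2}+\dots$ be the monic orthogonal polynomials of this weight. Their recurrence $P_{n+1}=yP_n-\alpha_nP_{n-1}$ has $\alpha_n>0$. Hence $3=\sigma_3<\sigma_5<\sigma_6$.

As in the derivation of Freud's equations [17], integration by parts gives $\langle y\Phi'\rangle=1$ and $\langle y^3\Phi'\rangle=3$. By (19), the odd quintic $\Phi'-y$ is orthogonal to $y$ and $y^3$, so it equals $6\tau P_5$.

Differentiating (19) with respect to $\tau$ shows that $d\Phi/d\tau$ is uncorrelated with $y^2$ and $y^4$. It therefore equals $P_6$ plus a constant. Comparing coefficients in these two identities,
$$
B=\tfrac32\tau\sigma_5>0,\qquad \frac{dB}{d\tau}=\sigma_6,\qquad\text{so that}\qquad \frac{d\ln B}{d\ln\tau}>\frac23 . \tag{20}
$$
Since $B>0$, every $\tau$ corresponds to one set of physical parameters, with
$$
t=\frac1{\sigma_5}<\frac13,\qquad \beta=\frac{16B^3}{9\tau^2},\qquad D=\frac{3\tau}{8B^2}.
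$$
By (20), $\beta$ increases strictly with $\tau$, while $d\ln D/d\ln\tau<-1/3$. So $D$ decreases from $+\infty$ to $0$. **Each $D>0$ has exactly one tricritical point** $(T_{tr},\delta_{tr})$. Moreover $T_{tr}<D/3$, and $T_{tr}$ increases continuously with $D$.

Along the tricritical curve, $a=0$ and, by (9), $\partial_ta=0$. Therefore
$$
\frac{d\delta_{tr}}{d\beta}=-\frac{\partial_\beta a}{\partial_\delta a}>0, \tag{21}
$$
and $\delta_{tr}$ decreases strictly with $D$. As $D\to\infty$, Eq. (7) gives $(t_{tr},\delta_{tr})\to(1/10,3/20)$.

As $D\to0$, we have $\beta\to\infty$ and $\delta_{tr}\to3/16$. For if the limit were smaller, the weight of $\langle\cdot\rangle_0$ would concentrate on wells with $q^2>3/4$, whereas $\langle q^2\rangle_0=t<1/3$.

On the line $\delta=\delta_0(T)$, the coefficient $b$ vanishes only at $T_{tr}$. For large $D$, Eq. (7) shows that it is negative below $T_{tr}$ and positive above. The regions $T<T_{tr}(D)$ and $T>T_{tr}(D)$ of the $(D,T)$ quadrant are connected, so these signs hold for all $D$.

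The slope of $\delta_c(T)$ is $-\partial_TF(m_*)/\partial_\delta F(m_*)$ below $T_{tr}$, and $-\partial_Ta/\partial_\delta a$ above. Both are negative by (8) and (18).

The two ends of the line are found as follows. As $T\to0$, $f(m,T)\to\min h_m$, so the system is ordered for every $\delta<3/16$. As $T\to\infty$ at fixed $\delta$, $\langle q^2\rangle_0=O(T^{1/3})$, so $a>0$.

To sum up, **$\delta_c(T)$ decreases strictly from $3/16$ to $-\infty$.** There is no transition for $\delta\ge3/16$, and a single transition temperature $T_c$ for each $\delta<3/16$. The transition is continuous for $\delta\le\delta_{tr}$ and has positive latent heat for $\delta_{tr}<\delta<3/16$.

## III. The $\phi^6$ model in the microcanonical ensemble

### A. The range of inequivalence

From now on all derivatives are taken at fixed $D$, unless stated otherwise. Let $S(m,T)=-\partial_Tf(m,T)$ and $C(m,T)=T\partial_TS$ be the entropy and specific heat of $h_m$. The kinetic term gives $C>1/2$, so $S(m,T)=s$ has a unique solution $T(m,s)$ for every real $s$. The corresponding energy is
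$$
e(m,s)=\max_T\,[Ts+f(m,T)] . \tag{22}
$$

The microcanonical entropy $s(e)=\lim N^{-1}\ln\mathrm{Vol}\{H\le Ne\}$ is the inverse function of
$$
e(s)=\min_m e(m,s), \tag{23}
$$
and $M$ concentrates on the minimizers.

To see this, note from (2) that $\{H\le Ne\}$ contains $\{\sum h_m\le Ne\}$ for every $m$. Its part with $|M-m|\le\eta$ is contained in $\{\sum h_m\le N(e+D\eta^2/2)\}$. Since $M$ is bounded on $\{H\le Ne\}$, a fixed finite number of such parts cover it. Cramér's theorem [18] for these sums, followed by $\eta\to0$, gives (23). As $s(e)$ is strictly increasing, a thin energy shell gives the same result.

We now apply the usual supporting-line argument [1]. By (22),
$$
e(m,s)\ge Ts+f(T),
$$
with equality exactly when $m$ is a canonical minimizer at $T$ and $S(m,T)=s$. So the two ensembles have the same states at every entropy that the canonical ensemble attains.

If $\delta\le\delta_{tr}$ or $\delta\ge3/16$, Sec. II shows that the canonical entropy is continuous in $T$, and it runs over the whole real line. Otherwise it skips the interval between
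$$
s_-=S(m_*,T_c)\quad\text{and}\quad s_+=S(0,T_c),
$$
which is nonempty by (18). On this interval $e(s)$ lies strictly above its chord, and no microcanonical state is a canonical one. Therefore
$$
\boxed{\ \text{the ensembles are inequivalent if and only if }\ \delta_{tr}(D)<r-D<\tfrac3{16}.\ } \tag{24}
$$
In particular, they are equivalent at all couplings when $r-D\le3/20$.

### B. Negative specific heat and temperature jumps

Put $T_0=T(0,s)$ and $U(m,s)=e(m,s)-e(0,s)$. From (22),
$$
U(m,s)\ge F(m,T_0),\quad\text{with equality if and only if } S(m,T_0)=s, \tag{25}
$$
$$
\partial_sU=T(m,s)-T_0,\qquad \partial_mU=(\partial_mF)\big(m,T(m,s)\big). \tag{26}
$$
In terms of $v=m^2$, with subscripts for derivatives, a second differentiation gives
$$
U_{vv}=F_{vv}+\frac{T}{C}F_{vT}^2 . \tag{27}
$$
In particular,
$$
U=\frac a2v+\frac{b+\lambda}{4}v^2+O(v^3),\qquad \lambda=\frac{T(\partial_Ta)^2}{2C(0,T)}, \tag{28}
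$$
with the coefficients evaluated at $T_0$. This shift of the quartic coefficient is the mechanism of Refs. [3,4].

Along a branch of nondegenerate minima with $v>0$, we have $dT/ds=T/C-(TF_{vT}/C)^2/U_{vv}$. The microcanonical specific heat is thus given by
$$
\frac1{C_{mic}}=\frac1C\,\frac{F_{vv}}{U_{vv}} . \tag{29}
$$
It is negative exactly when $F_{vv}<0$.

#### 1. Uniqueness of the ordering energy

Let $\delta_{tr}<\delta<3/16$ and $\Psi=U/m^2$. By (25), $\Psi$ stays above a positive constant at large $m$. By Sec. III A, $\inf_m\Psi$ is negative for $s\le s_-$ and positive for $s\ge s_+$.

Take $s\in(s_-,s_+)$ with $\inf_m\Psi=0$. We show that $\partial_s\Psi>0$ at every zero of $\Psi(\cdot,s)$.

Since $T_0<T_c$, the interval $I$ of (A) at temperature $T_0$ contains the canonical minimizer, whose entropy is below $s_-$. No point of $I$ can have $S(m,T_0)=s$, for (25) would then give $U<0$. Hence
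$$
S(m,T_0)<s\quad\text{throughout } I . \tag{30}
$$

Suppose $\Psi$ vanishes at some $m>0$. Then $F(m,T_0)\le0$. If $F(m,T_0)=0$, then (25) and (26) make $m$ a critical point of $F(\cdot,T_0)$. By (A) this gives $\min F=0$, contrary to $T_0<T_c$. So $m\in I$, and (30) gives $T(m,s)>T_0$, that is, $\partial_s\Psi>0$.

Suppose instead that $\Psi$ vanishes at $m=0$, so that $a=0$. Since $I$ is nonempty, (B) gives $b<0$, and $I$ extends down to $0$. Then (30) reads $\partial_TF>0$ for small $m>0$, whence $\partial_Ta\ge0$. But $U\ge0$ requires $\lambda\ge-b>0$, so $\partial_Ta\neq0$. Again $\partial_s\Psi>0$.

Thus $\inf_m\Psi$ crosses zero only upwards, and does so at a single $s_c\in(s_-,s_+)$. The system is magnetized below $e_c=e(s_c)$ and disordered above it. If $\Psi(\cdot,s_c)$ vanishes only at $m=0$, the transition is continuous. Otherwise $T(m,s_c)>T_0$ at the other zeros, and the temperature drops discontinuously as $e$ increases through $e_c$.

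#### 2. Close to $\delta_{tr}$

At $\delta=\delta_{tr}$ and $T_0=T_{tr}$, the only minimizer of $U$ is $m=0$. There $b+\lambda=\lambda>0$ by (18). For nearby $\delta$ and $s$, all minimizers therefore lie in a fixed neighborhood of $v=0$ in which $U$ is strictly convex in $v$. The minimizer is unique and continuous, and it is positive exactly when $a<0$.

Since $\delta_0'(T_{tr})<0$, for $\delta$ slightly above $\delta_{tr}$ the coefficient $a$ vanishes slightly below $T_{tr}$. At that point $-\lambda<b<0$. The transition is continuous, and (29) gives
$$
\lim_{e\uparrow e_c}C_{mic}=C(0,T_0)\,\frac{b+\lambda}{b}<0 . \tag{31}
$$
**For every $D>0$ there is thus an interval of $\delta$, starting at $\delta_{tr}$, on which the specific heat is negative over a range of energies.**

#### 3. Close to $3/16$

For $\delta$ near $3/16$ we have $r>3/16$, so $q=0$ is the unique global minimum of $W+Dq^2/2$. Laplace's method gives $\langle q^2\rangle_0\sim T/r$ as $T\to0$. Hence $a\to D\delta/r>0$, uniformly for such $\delta$.

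Since $T_c\to0$ as $\delta\to3/16$, we have $a>0$ for all $T_0\le T_c$ once $\delta$ is close enough to $3/16$. A continuous transition is then impossible, and **the temperature jumps at $e_c$.**

### C. Strong coupling

Let $\epsilon=1/D$ be small and $\delta_{tr}<\delta<3/16$. Only entropies in $[s_-,s_+]$ need to be examined, and for these $t_0=\epsilon T_0<t_{tr}<1/3$.

#### 1. Uniform estimates

All critical points of $F$, and by (26) those of $U$, have $|m|<1$. Indeed, for $m\ge1$ and $z>0$,
$$
W(m+z)-W(m-z)=2mz\big[\delta-m^2-z^2+m^4+\tfrac{10}3m^2z^2+z^4\big]>0 .
$$
Pairing the points $m\pm z$ in the integral for $Y'(m)$ then gives $Y'(m)<0$.

Next, $g=-T\ln Y$ is smooth in $(v,t,\delta,\epsilon)$ on compact sets, up to and including $t=0$ and $\epsilon=0$. To check this, note that $\langle W\rangle_m$ is computed with the weight
$$
\exp\big\{-\big[(q-m)^2/2+\epsilon W(q)\big]/t\big\},
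$$
and that $g$ is the mean of $\langle W\rangle_m$ over couplings $\epsilon'\in[0,\epsilon]$ at fixed $t$. For small $\epsilon\ge0$ the bracket is uniformly convex, with minimum at some $q_0$. Substituting $q=q_0+\sqrt t\,z$ gives integrands with a uniform Gaussian bound. The integrals are smooth and even in $\sqrt t$ and in $m$, hence smooth in $t$ and $v$ [19].

By (3), $C=1-\epsilon t\,g_{tt}$, and the equation $S(m,T)=S(0,T_0)$ reads
$$
t=t_0\exp\big\{\epsilon\,[g_t(v,t)-g_t(0,t_0)]\big\}.
$$
Its solution is smooth, with $t=t_0+O(\epsilon v)$. By (26), both $F$ and $U$ equal $F^0+O(\epsilon)$, together with their derivatives. In particular,
$$
U_{vvv}=1+O(\epsilon)\qquad(0\le v\le1). \tag{32}
$$
Moreover the map $(t_0,\delta)\mapsto(a,b+\lambda)$ is $C^1$-close to $(\delta-3t_0+15t_0^2,\ 10t_0-1)$. It is therefore bi-Lipschitz, uniformly in $\epsilon$.

By (32), $U$ has at most one local minimum with $v>0$, and it is nondegenerate. So $e_c$ is the only singularity of $s(e)$. The transition is continuous exactly when it occurs at $a=0$ with $b+\lambda\ge0$. There is a single microcanonical tricritical point, given by $a=b+\lambda=0$. We call its position $\delta_{mtr}$.

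#### 2. The distance between the tricritical points

By (6) and (9), at the canonical tricritical point the derivative $a_t$ at fixed $D$ equals $-(\beta/t)\,\partial_\beta a|_t$. At fixed $t$,
$$
g=W*\gamma_t-\frac\beta2\,\mathrm{Var}\,W(m+\xi)+O(\beta^2).
$$
The Hermite expansion of the variance is
$$
\mathrm{Var}\,W(m+\xi)=\sum_{k\ge1}\frac{t^k}{k!}\big[\partial_m^k(W*\gamma_t)\big]^2 .
$$
At $(t,\delta)=(1/10,3/20)$ we have $W*\gamma_t=m^6/6+\text{const}$. Only $k=5$ then contributes a term in $m^2$, namely $120\,t^5m^2$. Hence $\partial_\beta a|_t=-120\,t^5+O(\epsilon)$. Using $\beta=\epsilon/t$, we find at the tricritical point
$$
a_t=\frac3{25}\,\epsilon+O(\epsilon^2),\qquad 
\lambda=\frac{\epsilon t\,a_t^2}{2C}=\lambda_0\,[1+O(\epsilon)],\qquad \lambda_0=\frac{9\,\epsilon^3}{12500}. \tag{33}
$$
Equation (21) also gives $\delta_{tr}=3/20+3\epsilon/250+O(\epsilon^2)$. At $D=5$ the first two terms give $0.1524$, to be compared with the value $0.15247$ tabulated in Ref. [10].

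Consider points for which $v$, $t_0-t_{tr}$ and $\delta-\delta_{tr}$ are $O(\epsilon^3)$, and $a=O(\epsilon^6)$. At such points (33) still holds, and $b=10(t_0-t_{tr})+O(\epsilon^4)$. Linearizing $a$ and using (27), we obtain
$$
\delta-\delta_{tr}=\Delta\Big[-\frac b{\lambda_0}+O(\epsilon)\Big],\qquad 
U_{vv}-F_{vv}=\frac{\lambda_0}{2}\,[1+O(\epsilon)], \tag{34}
$$
where
$$
\Delta=\frac{3\epsilon\lambda_0}{250}=8.64\times10^{-6}\,D^{-4}.
$$

At the canonical tricritical point $(a,b+\lambda)=(0,O(\epsilon^3))$. By the bi-Lipschitz property, the microcanonical one lies within $O(\epsilon^3)$ of it. So (34) applies with $b=-\lambda$, and
$$
\delta_{mtr}-\delta_{tr}=\Delta\,[1+O(1/D)] . \tag{35}
$$
Along the line $a=0$, the coefficient $b+\lambda$ increases with $t_0$. Between the two tricritical points $\delta$ decreases with $t_0$, by (33). The transition is therefore continuous for $\delta\le\delta_{mtr}$, and has a temperature jump for $\delta_{mtr}<\delta<3/16$.

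#### 3. The window of negative specific heat

At a minimizer $v>0$ we have $U_v=0$ and $U\le0$. Put $\rho=U_{vv}$ there. Expanding $U(0)=0$ about $v$ and using (32) gives $v\le[3+O(\epsilon)]\rho$. Also $(b+\lambda)/2=\rho-[1+O(\epsilon)]v$. Therefore
$$
-(b+\lambda)\le[4+O(\epsilon)]\,\rho, \tag{36}
$$
with equality at a discontinuous transition, where $U=0$.

The same relations, with $a/2=-\int_0^vU_{vv}\,dv$, show that $v$ and $b+\lambda$ are $O(\rho)$ and that $a=O(\rho^2)$. The state thus lies within $O(\rho+\epsilon^3)$ of the tricritical point, and $F_{vt}=O(\epsilon+\rho)$.

Suppose the specific heat is negative. By (27) and (29),
$$
\rho<\frac{\epsilon t\,F_{vt}^2}{C}=O\big(\epsilon(\epsilon+\rho)^2\big).
$$
As $\rho$ is bounded, this forces $\rho=O(\epsilon^3)$. Then (34) applies and gives $\rho<\frac12\lambda_0[1+O(\epsilon)]$. By (36), $-b\le3\lambda_0[1+O(\epsilon)]$, and so
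$$
\delta-\delta_{tr}\le3\Delta\,[1+O(\epsilon)] .
$$

Conversely, if $\delta_{tr}<\delta\le\delta_{mtr}$, then $F_{vv}\to b/2<0$ as $e\uparrow e_c$. The specific heat is therefore negative just below $e_c$.

Now let $\delta_{mtr}<\delta\le\delta_{tr}+3\Delta$. At $t_0=t_{tr}-\lambda_0$ we have $a\le-7\Delta+O(\epsilon^5)<0$, so the system is ordered. The transition thus occurs at $t_{tr}-\lambda_0<t_0<t_{tr}$, where $b+\lambda=O(\epsilon^3)$. Equality in (36) gives $\rho=O(\epsilon^3)$, so (34) applies. On the ordered side of the transition it yields
$$
F_{vv}=\frac{\lambda_0}{4}\Big[\frac{\delta-\delta_{tr}}{\Delta}-3+O(\epsilon)\Big].
$$

We conclude that there are constants $K$ and $D_0$ such that, for $D\ge D_0$:

- the specific heat is negative on an interval of energies if $0<\delta-\delta_{tr}<(3-K/D)\Delta$;
- it is nowhere negative if $\delta-\delta_{tr}>(3+K/D)\Delta$.

**The window of negative specific heat therefore has width**
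$$
3\Delta\,[1+O(1/D)]=2.592\times10^{-5}\,D^{-4}\,[1+O(1/D)] . \tag{37}
$$

## IV. Conclusion

The negative specific heat anticipated in Ref. [10] exists at every coupling, and Eq. (24) gives the exact range of ensemble inequivalence. Table I collects the results that hold for all $D$.

At strong coupling the range of inequivalence keeps a finite width, tending to $3/80$, while the part with negative specific heat shrinks like $D^{-4}$. Over almost all of the range, inequivalence shows itself as a temperature jump between two branches of positive specific heat. We have not proved Eq. (37) at $D=1$. Its small prefactor does suggest that the window there is much narrower than the interval of width about $10^{-3}$ proposed in Ref. [10].

The threshold $D_0$ is not explicit. For $D<D_0$ we have not excluded that the microcanonical transition changes order more than once inside the range (24), or that further transitions occur between magnetized states. The criterion (24), the uniqueness of $e_c$ and the behavior at the two ends of the range do not depend on these questions.

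| $\delta=r-D$ | Canonical transition | Microcanonical transition | Ensembles |
|---|---|---|---|
| $\delta\le\delta_{tr}$ | continuous | continuous | equivalent |
| just above $\delta_{tr}$ | first order | continuous, negative specific heat | inequivalent |
| all of $(\delta_{tr},3/16)$ | first order | single ordering energy | inequivalent |
| just below $3/16$ | first order | temperature jump | inequivalent |
| $\delta\ge3/16$ | none | none | equivalent |

*Table I. The phase diagram for any $D>0$. The value $\delta_{tr}(D)$ decreases strictly from $3/16$ to $3/20$.*
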